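\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Existence of self-similar wave maps into arbitrary closed
manifolds for initial values of locally finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every closed Riemannian manifold $N$ and every scale-invariant initial
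value on $\R^3$ of locally finite energy, we construct a forward self-similar
weak wave map from $\R^3\times(0,\infty)$ into $N$. Neither smallness nor
equivariance is assumed. The solution satisfies the energy inequality, and
inside the light cone it is smooth away from finitely many rays. For
homogeneous targets we obtain self-similar and discretely self-similar
solutions in all dimensions $d\ge3$.

\medskip\noindent{\bf keywords:} wave maps, existence, self-similar
solutions, large data
\end{abstract}

\section{Introduction}

We are concerned with scale-invariant solutions of the wave map equation in
$Q=\R^d\times(0,\infty)$, $d\ge3$,
\begin{equation}\label{wm}
\partial_t^2u-\Delta u\perp T_uN,
\end{equation}
subject to
\begin{equation}\label{ic}
u=u_0,\qquad \partial_tu=u_1\qquad\text{on }\R^d\times\{0\}.
\end{equation}
The unknown $u$ takes values in a closed connected Riemannian manifold $N$,
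isometrically embedded in $\R^L$. If $N$ is a sphere, global weak solutions
for all data of finite energy were constructed by Shatah \cite{Sh}. Freire
\cite{Fr} extended this to homogeneous targets. Both proofs use the Killing
fields of $N$ to write \eqref{wm} in divergence form. For general $N$ and
$d=2$, global weak solutions were obtained by M\"uller and Struwe \cite{MS},
who combined the compactness theorem of Freire, M\"uller and Struwe
\cite{FMS1,FMS2} with Zhou's viscous approximation \cite{Zh}. For general $N$
and $d\ge3$ the existence of global weak solutions is a long-standing
problem, recorded as open in \cite{GW}.

Equation \eqref{wm} is preserved by the scaling
$u(x,t)\mapsto u(\lambda x,\lambda t)$. A solution is called
\emph{self-similar} (SS) if it is fixed for all $\lambda>0$, and
\emph{discretely self-similar} ($\lambda$-DSS) if it is fixed for one
$\lambda>1$. The corresponding condition on the data is
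$u_0(\lambda x)=u_0(x)$, $\lambda u_1(\lambda x)=u_1(x)$. Thus SS data have
the form
\begin{equation}\label{data}
u_0(x)=\varphi\Big(\frac x{|x|}\Big),\qquad
u_1(x)=\frac1{|x|}\,\psi\Big(\frac x{|x|}\Big).
\end{equation}
Self-similar wave maps are a basic source of blow-up and of non-uniqueness,
see Shatah \cite{Sh}, Shatah and Tahvildar-Zadeh \cite{STZ}, Cazenave, Shatah
and Tahvildar-Zadeh \cite{CSTZ}, and Bizo\'n \cite{Bi}. The Cauchy problem
for the data \eqref{data} was studied by Germain \cite{Ge1,Ge2}, who proved
well-posedness for small equivariant data in a critical Besov space and
constructed SS solutions for large equivariant data. Chiodaroli and Krieger
\cite{CK} built large smooth solutions near such profiles, and forward
stability has been investigated recently in \cite{BD,SSW}. In these works the
target is rotationally symmetric and the map is equivariant, so that the
profile solves an ordinary differential equation.

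For parabolic equations much more is known. Jia and \v Sver\'ak \cite{JS}
showed that large SS data for the Navier--Stokes equations, with no further
symmetry, have SS solutions. Chae and Wolf \cite{CW} treated all DSS data of
locally finite energy, and Deruelle and Lamm \cite{DL} constructed expanders
of the harmonic map flow. To our knowledge the corresponding question for
\eqref{wm} has not been answered for any non-flat target. If $N$ is not
homogeneous, the results above do not even provide a weak solution with the
data \eqref{data}. If $N$ is homogeneous they do, but weak solutions are not
unique \cite{STZ,CSTZ}, and so need not inherit the symmetry of the data. We
answer the question for all $N$ when $d=3$, and for homogeneous $N$ when
$d\ge3$.

We use the following notation. By $\Pi(p)$ we denote the orthogonal
projection of $\R^L$ onto $T_pN$, and $B_R\subset\R^d$ is the ball of radius
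$R$ about $0$. We write $|\partial u|^2=|\partial_tu|^2+|\nabla u|^2$. For
functions on the unit sphere $\Sp$, the symbols $\nabla$ and $\Delta$ refer
to the round metric, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ to
$L^2(\Sp)$, and $\|\cdot\|_p$ to $L^p(\Sp)$. The data have \emph{locally
finite energy} if $u_0\in H^1_{loc}(\R^d;N)$,
$u_1\in L^2_{loc}(\R^d;\R^L)$ and $u_1\in T_{u_0}N$ almost everywhere.

\begin{defin}[Weak wave map with energy inequality]\label{def}
Let $(u_0,u_1)$ have locally finite energy. A map $u:Q\to N$ is a
\emph{weak solution of \eqref{wm}, \eqref{ic} with energy inequality} if the
following holds for all $0<R,T<\infty$.
\begin{itemize}
\item[1.] $\partial_tu,\nabla u\in L^\infty(0,T;L^2(B_R))$.
\item[2.] For every $\zeta\in C_c^\infty(Q;\R^L)$, with $\xi=\Pi(u)\zeta$,
\begin{equation}\label{weak}
\int_Q\big(\partial_tu\cdot\partial_t\xi-\nabla u:\nabla\xi\big)\,dx\,dt=0 .
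\end{equation}
\item[3.] $(u(t),\partial_tu(t))\to(u_0,u_1)$ in $H^1(B_R)\times L^2(B_R)$
as $t\to0^+$ outside a null set.
\item[4.] For almost every $t>0$,
\begin{equation}\label{ei}
\int_{B_R}|\partial u(t)|^2dx\le\int_{B_{R+t}}\big(|u_1|^2+|\nabla u_0|^2\big)dx .
\end{equation}
\end{itemize}
\end{defin}

\begin{rem}
1. By mollification, \eqref{weak} extends to all compactly supported
$\xi\in H^1\cap L^\infty$ which are tangent to $N$ along $u$. In particular
the definition does not depend on the embedding of $N$.

2. For $d=3$ the data \eqref{data} have locally finite energy exactly when
\begin{equation}\label{phipsi}
\varphi\in H^1(\Sp;N),\qquad\psi\in L^2(\Sp;\R^L),\qquad
\psi\in T_\varphi N\ \text{ a.e.}
\end{equation}
Their energy in $B_R$ is then $RE_0$, where
$E_0=\|\psi\|^2+\|\nabla\varphi\|^2$.
\end{rem}

We prove two theorems, of which the first is the principal one.

\begin{thm}\label{thm1}
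Let $d=3$ and let $N$ be any closed Riemannian manifold. For all SS data of
locally finite energy there is a self-similar weak solution $u$ of
\eqref{wm}, \eqref{ic} with energy inequality. It has the following
additional properties.
\begin{itemize}
\item[(i)] For all $t,R>0$,
$\displaystyle\int_{B_R}|\partial u(t)|^2dx\le
\int_{B_R}\big(|u_1|^2+|\nabla u_0|^2\big)dx$.
\item[(ii)] In the cone $\{|x|<t\}$, $u$ is smooth away from finitely many
rays issuing from the origin. If $N$ carries no non-constant harmonic
$2$-sphere, for instance if its sectional curvature is nonpositive, then $u$
is smooth in the whole open cone.
\end{itemize}
\end{thm}

\begin{thm}\label{thm2}
Let $d\ge3$, and suppose that the isometry group of $N$ acts transitively.
For all $\lambda$-DSS data of locally finite energy there is a $\lambda$-DSS
weak solution of \eqref{wm}, \eqref{ic} with energy inequality. For SS data
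there is an SS one.
\end{thm}

\begin{rem}
Theorem \ref{thm1} solves the existence problem for general targets in
$\R^{1+3}$ within the class of SS data, but not for general data. We make no
claim of uniqueness, or of regularity outside the cone. For $d\ge4$ the
exterior profile solves a wave map equation in $d-1\ge3$ space dimensions.
This is why Theorem \ref{thm1} is restricted to $d=3$.
\end{rem}

The profile equation changes type on the light cone. Outside, it is a damped
wave map equation on $\Sp$. We solve it in Section \ref{sec2} by the method
of \cite{FMS2,MS,Zh}, with a Coulomb frame as in \cite{He}. Since those
results concern flat space without damping, we give a full proof. Inside, the
profile is a harmonic map from hyperbolic space $\Hy$, as was used in the
equivariant case in \cite{STZ,CSTZ}. The exterior solution leaves only an
$H^1$ trace on the cone, and the interior map has infinite energy in general.
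So in Section \ref{sec3} we solve the Dirichlet problem at infinity with
$H^1$ data and an arbitrary closed target (for hyperbolic targets and $C^1$
data see \cite{LT}). The two parts are linked by one quantity which is
monotone on both sides of the cone. It yields the weak formulation across the
cone and the energy inequality (Section \ref{sec4}). For the equivariant
ordinary differential equation, such a quantity and the matching by
continuity appear in \cite{Ge2}. In Section \ref{sec5} we prove Theorem
\ref{thm2} with a scale-invariant form of the penalization of \cite{Sh,Fr}.
The penalized equation is solved by the device of \cite{CW}: Schauder's
theorem in a space of invariant functions, where uniqueness for a linear
problem transmits the symmetry.

\section{Solutions of the damped problem on $\Sp$ with initial values in
$H^1\times L^2$}\label{sec2}

In this section time is denoted by $\tau\in[0,\pi/2)$, points of $\Sp$ by
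$\omega$, and $b(\tau)=\tan\tau$. We put
\[
\cL_\delta W=W_{\tau\tau}+bW_\tau-\Delta W-\delta\Delta W_\tau,\qquad
|\partial W|^2=|W_\tau|^2+|\nabla W|^2,
\]
and we solve $\cL_0W\perp T_WN$.

\begin{thm}\label{thmext}
Let $\varphi,\psi$ satisfy \eqref{phipsi}. There is
$W\in H^1((0,\pi/2)\times\Sp;N)$ such that
\begin{equation}\label{Wweak}
\int_0^{\pi/2}\!\!\int_{\Sp}
\big(W_\tau\cdot\xi_\tau-bW_\tau\cdot\xi-\nabla W:\nabla\xi\big)=0
\end{equation}
for all $\xi=\Pi(W)\zeta$ with $\zeta\in C_c^\infty((0,\pi/2)\times\Sp;\R^L)$,
and
\begin{equation}\label{Wen}
\|\partial W(\tau)\|^2+2\int_0^\tau b\|W_\tau\|^2\le E_0
\qquad\text{for a.e. }\tau .
\end{equation}
Moreover $(W,W_\tau)(\tau)\to(\varphi,\psi)$ in $H^1\times L^2$ as
$\tau\to0^+$ outside a null set.
\end{thm}

The solution will be a limit of viscous solutions, which we construct first.

\begin{lem}\label{lemvisc}
Let $\delta>0$ and let $\varphi,\psi$ be smooth and satisfy \eqref{phipsi}.
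There is $W:[0,\pi/2)\times\Sp\to N$ with data $(\varphi,\psi)$ and
$\cL_\delta W\perp T_WN$ a.e., such that on compact time intervals
\[
W\in C(H^2),\qquad W_\tau\in C(H^1)\cap L^2(H^2),\qquad
W_{\tau\tau}\in L^2(L^2).
\]
It satisfies
\begin{equation}\label{ven}
\|\partial W(\tau)\|^2+2\int_0^\tau\big(b\|W_\tau\|^2+\delta\|\nabla W_\tau\|^2\big)
=\|\psi\|^2+\|\nabla\varphi\|^2 .
\end{equation}
If $\theta\ge0$ is Lipschitz with $\theta_\tau+|\nabla\theta|\le0$, then for
$\tau_1<\tau_2$
\begin{equation}\label{vloc}
\|\theta\,\partial W(\tau_2)\|^2\le\|\theta\,\partial W(\tau_1)\|^2
+2\delta\int_{\tau_1}^{\tau_2}\!\!\int_{\Sp}|\nabla\theta|^2|W_\tau|^2 .
\end{equation}
\end{lem}

\begin{proof}
\emph{1. Local existence.} Let $\pi_N:\R^L\to\R^L$ be smooth, with bounded
derivatives, and equal near $N$ to the nearest point projection. Write
$V=W_\tau$. By the chain rule
\[
\cL_\delta(\pi_N(W))=d\pi_N(W)\cL_\delta W+\cN(W),
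\]
where, with the derivatives of $\pi_N$ evaluated at $W$,
\begin{align*}
\cN(W)={}&d^2\pi_N(V,V)-d^2\pi_N(\nabla W,\nabla W)\\
&-\delta\big[d^3\pi_N(V,\nabla W,\nabla W)+2d^2\pi_N(\nabla W,\nabla V)
+d^2\pi_N(V,\Delta W)\big].
\end{align*}
We solve $\cL_\delta W=\cN(W)$, that is,
\[
V_\tau-\delta\Delta V=\Delta W-bV+\cN(W),\qquad W=\varphi+\int_0^\tau V ,
\]
for $V$ in $X_h=C([0,h];H^1)\cap L^2(0,h;H^2)$. We have
$\|W\|_{C(H^2)}\le\|\varphi\|_{H^2}+h^{1/2}\|V\|_{X_h}$ and
$\|V\|_\infty+\|\nabla V\|_4\le C\|V\|_{H^1}^{1/2}\|V\|_{H^2}^{1/2}$. Hence,
on bounded subsets of $X_h$, the right-hand side of the equation for $V$ is
bounded and Lipschitz with values in $L^4(0,h;L^2)$. Its norm and its
Lipschitz constant in $L^2(0,h;L^2)$ are therefore $O(h^{1/4})$. Maximal
$L^2$ regularity for the heat equation and the contraction principle give a
solution for small $h$. The time $h$ depends only on $\delta$, a bound for
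$b$, and the $H^2\times H^1$ norm of the data.

\emph{2. The constraint.} Let $z=W-\pi_N(W)$, so that $z=z_\tau=0$ at
$\tau=0$. Work on a compact interval on which the continuous map $W$ stays
near $N$, and put $P=\Pi(\pi_N(W))$. Then $Pz=0$, while
\begin{equation}\label{Lz}
\cL_\delta z=-d\pi_N(W)\cL_\delta W
\end{equation}
lies in the range of $P$. Put $\xi=Pz_\tau=-P_\tau z$ and
$\kappa=1+\|V\|_{H^2}+\|V_\tau\|$, so that $\kappa\in L^2$ in time. With
constants depending on the solution,
\[
\|P_\tau\|_\infty+\|\nabla P_\tau\|_4+\|P_{\tau\tau}\|\le C\kappa,\qquad
\|\xi\|_{H^1}\le C\kappa\|z\|_{H^1}.
\]
Let $Z=\|z_\tau\|^2+\|z\|_{H^1}^2$. Since $\xi=P\xi$ and
$Pz_{\tau\tau}=-2P_\tau z_\tau-P_{\tau\tau}z$, we get
$|\langle z_{\tau\tau},\xi\rangle|\le C\kappa^2Z$. Therefore
\[
\langle\cL_\delta z,z_\tau\rangle=\langle\cL_\delta z,\xi\rangle
=\langle z_{\tau\tau}+bz_\tau,\xi\rangle
+\langle\nabla z+\delta\nabla z_\tau,\nabla\xi\rangle
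\le\delta\|\nabla z_\tau\|^2+C\kappa^2Z .
\]
This gives $Z'\le C\kappa^2Z$, and so $z=0$. By continuity $W$ takes values
in $N$ as long as it exists, and \eqref{Lz} shows that
$\cL_\delta W\perp T_WN$.

Multiplying by the tangent field $W_\tau$ we obtain \eqref{ven}. Multiplying
by $\theta^2W_\tau$ we obtain \eqref{vloc}, because
\begin{align*}
4\theta|\nabla\theta||\nabla W||W_\tau|&\le-2\theta\theta_\tau|\partial W|^2,\\
4\delta\theta|\nabla\theta||\nabla W_\tau||W_\tau|
&\le2\delta\theta^2|\nabla W_\tau|^2+2\delta|\nabla\theta|^2|W_\tau|^2 .
\end{align*}

\emph{3. Global existence.} Put $y=1+\|\nabla V\|^2$ and
$Y=y+\|\Delta W\|^2$. By \eqref{ven}, $\|V\|$ and $\|\nabla W\|$ are bounded
and $y$ is integrable. Multiplying $\cL_\delta W=\cN(W)$ by $-\Delta V$ gives
$Y'+\delta\|\Delta V\|^2\le C\|\cN(W)\|^2$. We use Ladyzhenskaya's inequality
$\|f\|_4^2\le C\|f\|\,\|f\|_{H^1}$ and the Brezis--Gallou\"et inequality
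\cite{BG} in the form
$\|V\|_\infty^2\le C(1+\|V\|_{H^1}^2)\log(e+\|V\|_{H^2})$. They yield
\[
\|\cN(W)\|^2\le C\Big(Y+(yY)^{1/2}\|V\|_{H^2}+yY\log(e+\|V\|_{H^2})\Big).
\]
For $A\ge1$ and $x\ge0$ we have
$A\log(e+x)\le\eps x^2+C_\eps A\log(e+A)$. Since $y\le Y$ and
$\|V\|_{H^2}\le C(1+\|\Delta V\|)$, we arrive at $Y'\le CyY\log(e+Y)$. Thus
$Y$ stays bounded, and the solution extends to $[0,\pi/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmext}]
\emph{1. The limit and its initial values.} Smooth maps are dense in
$H^1(\Sp;N)$ \cite{SU2}. So there are smooth data
$(\varphi_n,\psi_n)\to(\varphi,\psi)$ in $H^1\times L^2$ satisfying
\eqref{phipsi}. Let $W_n$ be given by Lemma \ref{lemvisc} with $\delta=1/n$.
By \eqref{ven} a subsequence converges to an $N$-valued map $W$, weakly in
$H^1((0,\pi/2)\times\Sp)$ and strongly in $C([0,\pi/2];L^2)$. Lower
semicontinuity gives \eqref{Wen}.

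Let $\eta\in C^\infty(\Sp;\R^L)$. We have
$\langle\partial_\tau W_n,\eta\rangle=\langle\partial_\tau W_n,\Pi(W_n)\eta\rangle$.
Differentiating the right-hand side, and using the equation and \eqref{ven},
we find for $\tau\le1$
\[
|\langle\partial_\tau W_n(\tau)-\psi_n,\eta\rangle|\le C_\eta\big(\tau+\sqrt{\tau/n}\big).
\]
Hence $(W,W_\tau)(\tau)\rightharpoonup(\varphi,\psi)$ in $H^1\times L^2$ as
$\tau\to0^+$ outside a null set. By \eqref{Wen} the convergence is strong.

It remains to prove \eqref{Wweak}, which is a local statement. Take
stereographic coordinates $y\in\R^2$, in which the metric is
$\varrho(y)|dy|^2$ with $\varrho\le4$. Fix a Euclidean ball $\cB$ in the
variables $z=(\tau,y)$ with closure in $(0,\pi/2)\times\R^2$. For the rest of
the proof $B_r(z)$ is a Euclidean ball in these variables,
$D=(\partial_0,\partial_1,\partial_2)$, and $\alpha$ is summed over $0,1,2$.
We pass to subsequences without comment.

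\emph{2. Coulomb frames.} For $U\in H^1(\cB;N)$ the matrix $S=2\Pi(U)-I$ is
orthogonal. For $O\in H^1(\cB;\mathrm{SO}(L))$ put $\tilde O=S\,O$ and define
the antisymmetric matrices
\begin{equation}\label{adef}
a_\alpha[U,O]=\tfrac12\big(O^T\partial_\alpha O+\tilde O^T\partial_\alpha\tilde O\big)
=O^T\partial_\alpha O+\tfrac12O^TS(\partial_\alpha S)O .
\end{equation}
If $Y\in T_UN$, then $\tilde O^TY=O^TY$. Since
$\Pi(U)O=\frac12(O+\tilde O)$, it follows that for
$\eta\in H^1\cap L^\infty$
\begin{equation}\label{frame}
Y\cdot\partial_\alpha\big(\Pi(U)O\eta\big)
=(O^TY)\cdot\big(\partial_\alpha\eta+a_\alpha[U,O]\eta\big).
\end{equation}
Let $O_n$ minimize $\int_\cB|a[W_n,O]|^2$, and put $a_n=a[W_n,O_n]$. A
minimizer exists because $|DO|\le|a[W_n,O]|+C|DW_n|$. Comparison with $O=I$
shows that $a_n$ and $DO_n$ are bounded in $L^2(\cB)$. Replacing $O_n$ by
$O_ne^{\eps X}$, with $X\in C_c^\infty(\cB;\mathfrak{so}(L))$, changes $a_n$
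into $e^{-\eps X}a_ne^{\eps X}+e^{-\eps X}De^{\eps X}$. The first variation
is therefore
\[
\partial_\alpha a_{n,\alpha}=0\quad\text{in }\cB .
\]
We may assume that $O_n\rightharpoonup O$ in $H^1$, that $(W_n,O_n)\to(W,O)$
a.e., and that
\[
\big(|DW_n|^2+|DO_n|^2\big)dz\overset{*}{\rightharpoonup}\mu
\]
for a finite measure $\mu$ on $\cB$. Then $a_n\rightharpoonup a=a[W,O]$ in
$L^2$.

\emph{3. The defect measure.} Put $F_n^0=\varrho\,O_n^T\partial_0W_n$ and
$F_n^i=-O_n^T\partial_iW_n$ for $i=1,2$. Define $F^\alpha$ in the same way
from $W$ and $O$, so that $F_n\rightharpoonup F$ in $L^2$. Let
$\eta\in C_c^\infty(\cB;\R^L)$. We test the equation for $W_n$ with the
tangent field $\Pi(W_n)O_n\eta$, which is bounded in $H^1$. The viscous term
is $O(n^{-1/2})$ by \eqref{ven}, so \eqref{frame} gives
\[
\int_\cB\Big(F_n^\alpha\cdot(\partial_\alpha\eta+a_{n,\alpha}\eta)-bF_n^0\cdot\eta\Big)dz\to0 .
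\]
Let $\nu$ be the finite $\R^L$-valued measure defined by
\[
\int\eta\cdot d\nu=\lim_{n\to\infty}\int_\cB F_n^\alpha\cdot(a_{n,\alpha}-a_\alpha)\eta\,dz,
\qquad\eta\in C_c(\cB;\R^L).
\]
Then, for $\eta\in C_c^\infty(\cB;\R^L)$,
\begin{equation}\label{defect}
\int_\cB\Big(F^\alpha\cdot(\partial_\alpha\eta+a_\alpha\eta)-bF^0\cdot\eta\Big)dz
=-\int\eta\cdot d\nu .
\end{equation}
Suppose that $\nu=0$. Then \eqref{defect} extends to compactly supported
$\eta\in H^1\cap L^\infty$. Taking $\eta=O^T\zeta$ and using \eqref{frame} we
obtain \eqref{Wweak} for $\zeta$ supported in $\cB$, and a partition of unity
finishes the proof. The last two steps show that $\nu=0$.

\emph{4. A superlinear bound for $\nu$.} We claim that there are $K\ge3$ and
$C$, depending on $\cB$ and $N$, such that whenever
$\overline B_{Kr}(z_0)\subset\cB$,
\begin{equation}\label{super}
|\nu|(B_r(z_0))\le C\Big(\frac{\mu(\overline B_{Kr}(z_0))}r\Big)^{1/2}
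\mu(\overline B_{Kr}(z_0)).
\end{equation}
Let $z_0$ correspond to $(\tau_0,\omega_0)$, and use \eqref{vloc} with
\[
\theta=\min\Big\{1,\ r^{-1}\big(4r-\dist(\omega,\omega_0)-(\tau-\tau_0)\big)_+\Big\}.
\]
This function equals $1$ on $B_r(z_0)$. For $\tau\ge\tau_0-2r$ it vanishes
where $\dist(\omega,\omega_0)\ge6r$. The last term in \eqref{vloc} is
$O(1/n)$ for fixed $r$. Averaging over $\tau_1\in(\tau_0-2r,\tau_0-r)$ we
get, for $K$ large enough,
\begin{equation}\label{slice}
\limsup_{n\to\infty}\ \sup_\tau\int_{\{y:(\tau,y)\in B_r(z_0)\}}|F_n|^2dy
\le\frac Cr\,\mu(\overline B_{Kr}(z_0)).
\end{equation}
Each matrix entry $(a_{n,\alpha})_{ij}$, viewed as a vector field with index
$\alpha$, is divergence free. By \eqref{adef} it is a sum of terms
$\frac12p_nDq_n$, where $p_n,q_n$ are entries of $O_n$ or $\tilde O_n$. For
$\eta\in C_c(B_r(z_0);\R^L)$ with $|\eta|\le1$ we apply Lemma \ref{lemA} of
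the appendix to this field and to $X_n^\alpha=(F_n^\alpha)_i\,\eta_j$.
Summing over $i,j$ and using \eqref{slice} we obtain \eqref{super}.

\emph{5. Removal of the defect.} Let $\Sigma=\bigcup_{k\ge1}\Sigma_k$, where
\[
\Sigma_k=\Big\{z\in\cB:\ \limsup_{r\to0}r^{-1}\mu(\overline B_r(z))>1/k\Big\}.
\]
Fix $\eps>0$. Let $A_j$ be the set of $z$ such that
$\overline B_{K/j}(z)\subset\cB$ and $\mu(\overline B_r(z))\le\eps r$ for all
$r\le K/j$. Cover $A_j$ by the balls of radius $1/j$ about the points of a
maximal $1/j$-separated subset. The concentric balls of radius $K/j$ have
bounded overlap, so \eqref{super} gives
$|\nu|(A_j)\le C\eps^{1/2}\mu(\cB)$. The sets $A_j$ increase, and their union
contains $\cB\setminus\Sigma$. Since $\eps$ is arbitrary,
$|\nu|(\cB\setminus\Sigma)=0$.

By Vitali's covering lemma the Borel set $\Sigma_k$ has finite
one-dimensional Hausdorff measure. In $\R^3$ such a set has zero
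$2$-capacity \cite[\S4.7.2]{EG}. Hence for compact $A\subset\Sigma_k$ there
are $\chi_j\in C_c^\infty(\cB;[0,1])$, equal to $1$ on $A$, with supports
shrinking to $A$ and $\|D\chi_j\|_{L^2}\to0$. Take $\eta=\chi_j\mathbf e$ in
\eqref{defect}, with $\mathbf e\in\R^L$. The left-hand side tends to $0$,
because $A$ is a Lebesgue null set. The right-hand side tends to
$-\mathbf e\cdot\nu(A)$. Thus $\nu(A)=0$, and by inner regularity $\nu$
vanishes on $\Sigma$ as well.
\end{proof}

\section{Harmonic maps on $\Hy$ with boundary values in $H^1$}\label{sec3}

In geodesic polar coordinates $(r,\omega)$ on $\Hy$, the Dirichlet energy of
a map $v$ on the ball $\{r<R\}$ is
\[
\mathcal D_R(v)=\int_0^R\big(\sinh^2r\,\|v_r\|^2+\|\nabla v\|^2\big)dr ,
\]
where $\nabla$ is the gradient in $\omega$. We call $v\in H^1_{loc}(\Hy;N)$
\emph{minimizing} if it minimizes the energy on each ball among $N$-valued
maps with the same trace. Such maps are weakly harmonic. We need the
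following facts about them.
\begin{itemize}
\item[(a)] A sequence of minimizing maps on a ball with bounded energy has a
subsequence converging strongly in $H^1_{loc}$ to a minimizing map
\cite{Lu}.
\item[(b)] A minimizing map on a three-dimensional domain is smooth outside a
closed discrete set. This set is empty if $N$ carries no non-constant
harmonic $2$-sphere \cite{SU1}.
\item[(c)] There is $\eps_0>0$ such that a minimizing map with energy at most
$\eps_0$ on a unit ball of $\Hy$ is smooth near the centre \cite{SU1}.
\end{itemize}

\begin{thm}\label{thmint}
Let $g\in H^1(\Sp;N)$ and $G=\|\nabla g\|^2$. There is a minimizing map
$v:\Hy\to N$ such that $v(r,\cdot)\to g$ in $L^2(\Sp)$ as $r\to\infty$ and,
for a.e. $r$,
\begin{equation}\label{mono}
0\le\|\nabla v(r)\|^2-\sinh^2r\,\|v_r(r)\|^2
\le G-\int_r^\infty\sinh2\rho\,\|v_r(\rho)\|^2d\rho .
\end{equation}
The singular set of $v$ is finite.
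\end{thm}

\begin{proof}
\emph{1. Minimizers on balls.} The map $(r,\omega)\mapsto g(\omega)$ has
finite energy on $\{r<n\}$. So there is a minimizer $v_n$ of $\mathcal D_n$
with trace $g$. We extend it by $g(\omega)$ for $r\ge n$ and put
\[
e_n=\|\nabla v_n\|^2-\sinh^2r\,\|\partial_rv_n\|^2\in L^1(0,n).
\]
Let $\xi\in C^\infty([0,n])$ vanish near $0$ and satisfy $\xi(n)\ge0$. For
small $\eps>0$ put $h(r)=r+\eps\xi(r)$. Then $v_n(h(r),\omega)$ has trace $g$
at $r=n$. With $r=h^{-1}(\rho)$, its energy is
\[
\int_0^{h(n)}\Big(h'(r)\sinh^2r\,\|\partial_rv_n(\rho)\|^2
+\frac{\|\nabla v_n(\rho)\|^2}{h'(r)}\Big)d\rho .
\]
The interval $(n,h(n))$ contributes $\eps\xi(n)G+O(\eps^2)$. The right
derivative of the energy at $\eps=0$ is nonnegative, that is,
\[
\int_0^n\big(\xi'e_n+\xi\sinh2r\,\|\partial_rv_n\|^2\big)dr\le\xi(n)G .
\]
Taking $\xi$ of compact support and of either sign, we see that $e_n$ is
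locally absolutely continuous on $(0,n]$ with
$e_n'=\sinh2r\,\|\partial_rv_n\|^2$. Taking $\xi(n)=1$ we then get
$e_n(n)\le G$. Moreover
\[
(\sinh^2r\;e_n)'=\sinh2r\,\|\nabla v_n\|^2\ge0 .
\]
If $e_n$ were negative at some point, we would have $e_n\le-c/\sinh^2r$ near
$0$, which contradicts $e_n\in L^1$. Thus $v_n$ satisfies \eqref{mono} for
$r<n$. In particular $\int_0^n\sinh2r\,\|\partial_rv_n\|^2dr\le G$. For
$r,R\le n$ this gives
\[
\mathcal D_R(v_n)=\int_0^R\big(e_n+2\sinh^2r\,\|\partial_rv_n\|^2\big)dr\le(R+1)G,
\]
\[
\|v_n(r)-g\|^2\le G\int_r^\infty\frac{d\rho}{\sinh2\rho}.
\]

\emph{2. The limit.} By (a), a subsequence converges strongly in
$H^1_{loc}(\Hy)$ to a minimizing map $v$. The last estimate and \eqref{mono}
pass to the limit.

\emph{3. The singular set.} By \eqref{mono} we have
$\int_{R-1}^\infty\sinh^2r\,\|v_r\|^2dr\to0$ as $R\to\infty$, and
$\|\nabla v\|^2\le G+\sinh^2r\,\|v_r\|^2$. Put
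$v^R(\rho,\omega)=v(R+\rho,\omega)$ on $J=(-1,1)\times\Sp$. Then $v^R\to g$
in $L^2(J)$ and $\limsup\int_J|\nabla v^R|^2\le\int_J|\nabla g|^2$. Hence
$\nabla v^R\to\nabla g$ strongly in $L^2(J)$.

The unit ball about the point $(R,\omega_0)$ lies in
$(R-1,R+1)\times\Omega$, where $\Omega\subset\Sp$ is a cap of radius
$1/\sinh(R-1)$. The energy of $v$ on this ball is therefore at most
\[
\int_{R-1}^{R+1}\sinh^2r\,\|v_r\|^2dr+2\int_J|\nabla v^R-\nabla g|^2
+4\int_\Omega|\nabla g|^2 .
\]
This tends to $0$ as $R\to\infty$, uniformly in $\omega_0$. By (c) the
singular set is bounded, and by (b) it is finite.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

We look for $u$ in the form
\[
u(x,t)=w(s,\omega),\qquad s=\frac t{|x|},\quad\omega=\frac x{|x|},
\]
for which
$|x|^2(\partial_t^2-\Delta)u=(1-s^2)w_{ss}-\Delta_{\Sp}w$. The weak form of
the profile equation is
\begin{equation}\label{prof}
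\int_0^\infty\!\!\int_{\Sp}
\Big(w_s\cdot\partial_s\big((1-s^2)\xi\big)-\nabla w:\nabla\xi\Big)d\omega\,ds=0,
\qquad\xi=\Pi(w)\eta,
\end{equation}
for $\eta\in C_c^\infty((0,\infty)\times\Sp;\R^L)$. We write
\[
k(s)=\|w_s(s)\|^2,\qquad e(s)=(1-s^2)k(s)+\|\nabla w(s)\|^2 .
\]
We first construct $w$ on both sides of $s=1$, then match the two parts, and
finally return to $u$.

\medskip
\emph{1. Outside the cone.} Let $W$ be given by Theorem \ref{thmext}, and put
$w(\sin\tau,\cdot)=W(\tau,\cdot)$. If $\eta$ is supported in $\{s<1\}$, then
\eqref{prof} is \eqref{Wweak} with the test field $\cos\tau\;\xi$. Since
$W_\tau=\cos\tau\;w_s$, inequality \eqref{Wen} becomes
\begin{equation}\label{master}
e(s)+2\int_0^s\sigma k(\sigma)\,d\sigma\le E_0
\end{equation}
for a.e. $s\in(0,1)$. In particular $k\in L^1(0,1)$, so $w(s)$ has a limit
$g$ in $L^2$ as $s\to1^-$. We have $\|\nabla w(s)\|^2\le e(s)$ for $s<1$.
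Lower semicontinuity therefore gives $g\in H^1(\Sp;N)$ and
\begin{equation}\label{G}
\|\nabla g\|^2+2\int_0^1\sigma k(\sigma)\,d\sigma\le E_0 .
\end{equation}

\emph{2. Inside the cone.} Let $v$ be given by Theorem \ref{thmint} for this
$g$, and put $w(\coth r,\cdot)=v(r,\cdot)$. For $s=\coth r$ we have
$s^2-1=\sinh^{-2}r=-ds/dr$. The weak harmonic map equation for $v$ thus reads
\[
\int_1^\infty\!\!\int_{\Sp}\Big(w_s\cdot\tilde\xi_s
+\frac{\nabla w:\nabla\tilde\xi}{s^2-1}\Big)d\omega\,ds=0
\]
for tangent test fields $\tilde\xi$. With $\tilde\xi=(s^2-1)\xi$ this is
\eqref{prof} for $\eta$ supported in $\{s>1\}$. Inequality \eqref{mono}
becomes
\[
0\le e(s)\le\|\nabla g\|^2-2\int_1^s\sigma k(\sigma)\,d\sigma .
\]
Together with \eqref{G} this shows that \eqref{master} holds for a.e.
$s\in(0,\infty)$, and that $\int_0^\infty\sigma k\,d\sigma\le E_0/2$.

\emph{3. Across the cone.} Both $w_s$ and $\nabla w$ are square integrable up
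to $s=1$ from either side, and both traces of $w$ equal $g$. So
$w\in H^1_{loc}((0,\infty)\times\Sp)$. Let $\chi_j(s)\in[0,1]$ be smooth,
vanish near $s=1$, equal $1$ for $|s-1|\ge1/j$, and satisfy
$|\chi_j'|\le Cj$. Then \eqref{prof} holds for $\chi_j\eta$. The term
containing $\chi_j'$ is bounded by
\[
C\int|1-s^2|\,|\chi_j'|\,\|w_s\|\,ds\le C\int_{|s-1|<1/j}\|w_s\|\,ds\to0 .
\]
The other terms converge by dominated convergence. Hence \eqref{prof} holds
for all $\eta$.

\emph{4. The energy inequality.} For $x\ne0$ we have
$|x|^2|\partial u|^2=(1+s^2)|w_s|^2+|\nabla w|^2$. With $s_0=t/R$ this gives
\[
\int_{B_R}|\partial u(t)|^2dx=t\int_{s_0}^\infty\Big(\frac{e(s)}{s^2}+2k(s)\Big)ds .
\]
By \eqref{master} and Fubini's theorem,
\[
\int_{s_0}^\infty\frac{e(s)}{s^2}\,ds
\le\frac{E_0}{s_0}-2\int_0^\infty\frac{\sigma k(\sigma)}{\max\{\sigma,s_0\}}\,d\sigma
\le\frac{E_0}{s_0}-2\int_{s_0}^\infty k(\sigma)\,d\sigma .
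\]
Therefore $\int_{B_R}|\partial u(t)|^2dx\le RE_0$. Since $u$ is bounded and
the line $\{x=0\}$ has codimension three, $u\in H^1_{loc}(Q)$ and these are
its weak derivatives. This proves (i) and items 1 and 4 of Definition
\ref{def}.

\emph{5. The initial values.} In the same way
\[
\int_{B_R}\big(|\partial_tu(t)-u_1|^2+|\nabla u(t)-\nabla u_0|^2\big)dx
=t\int_{t/R}^\infty\frac{\gamma(s)}{s^2}\,ds,
\]
where $\gamma(s)=\|w_s-\psi\|^2+s^2k(s)+\|\nabla w-\nabla\varphi\|^2$. Let
$\eps>0$. By Theorem \ref{thmext} there is $s_1>0$ with $\gamma\le\eps$ a.e.
on $(0,s_1)$. By Step 4, $\int_{s_1}^\infty\gamma(s)s^{-2}ds<\infty$. So the
right-hand side is at most $\eps R+O(t)$. Also $u(t)\to u_0$ in $L^2(B_R)$ by
dominated convergence. This proves item 3.

\emph{6. The equation.} Let $\zeta\in C_c^\infty(Q;\R^L)$ vanish near
$\{x=0\}$, and let $\xi=\Pi(u)\zeta$. In the coordinates $(s,\rho,\omega)$,
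$\rho=|x|$, we have $dx\,dt=\rho^3d\rho\,ds\,d\omega$. The integral in
\eqref{weak} becomes
\[
\iiint\rho\,\Big((1-s^2)w_s\cdot\xi_s+s\rho\,w_s\cdot\xi_\rho
-\nabla w:\nabla\xi\Big)d\rho\,ds\,d\omega .
\]
Since $\int\rho^2\xi_\rho\,d\rho=-2\int\rho\,\xi\,d\rho$, this is the
left-hand side of \eqref{prof} with $\eta=\int_0^\infty\rho\,\zeta\,d\rho$,
and so it vanishes. For general $\zeta$ we use $\chi(x/\eps)\zeta$, where
$\chi$ is smooth, vanishes near $0$ and equals $1$ outside $B_1$. The
gradient of $\chi(x/\eps)$ has norm $O(\eps^{1/2})$ in $L^2(\R^3)$, so
letting $\eps\to0$ gives item 2.

Finally, in the cone $u$ is the composition of $v$ with the smooth projection
$(x,t)\mapsto(x,t)/\sqrt{t^2-|x|^2}$ onto the hyperboloid $\Hy$. The fibres
of this projection are rays. Hence (ii) follows from Theorem \ref{thmint} and
fact (b). \qed

\section{Proof of Theorem \ref{thm2}}\label{sec5}

Let $\Lambda=\lambda^{\Z}$ in the DSS case and $\Lambda=(0,\infty)$ in the SS
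case. By \cite{MoS} we may choose the isometric embedding so that the
isometry group of $N$ acts by orthogonal matrices of $\R^L$. Let
$A_1,\dots,A_l$ be antisymmetric matrices spanning the image of its Lie
algebra. By transitivity the vectors $A_jp$ span $T_pN$. Hence there are
smooth maps $c_j:N\to\R^L$ such that
\begin{equation}\label{Pi}
\Pi(p)\zeta=\sum_j(c_j(p)\cdot\zeta)A_jp=\sum_j(A_jp\cdot\zeta)\,c_j(p).
\end{equation}
One may take $c_j(p)=M(p)^{-1}A_jp$, where $M(p)=\sum_iA_ip\otimes A_ip$ is
inverted on $T_pN$.

Let $\Phi:\R^L\to[0,\infty)$ be a smooth function of $\dist(\cdot,N)^2$ which
vanishes exactly on $N$ and is constant outside a thin neighbourhood of $N$.
By invariance, $\nabla\Phi(p)\cdot A_jp=0$. For $n\ge1$ we consider
\begin{equation}\label{pen}
\partial_t^2u-\Delta u=-n\,m\,\nabla\Phi(u),\qquad m(x,t)=(t+|x|)^{-2},
\end{equation}
with the data \eqref{ic}. The weight $m$ makes \eqref{pen} scale invariant,
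and it decreases in $t$. As $d\ge3$, we have $|x|^{-2}\in L^1_{loc}(\R^d)$
and $\|m(t)\|_{L^2(B_R)}\le C_Rt^{-1/2}$.

\medskip
\emph{1. Invariant solutions of \eqref{pen}.} Let $X$ be the space of
$v\in L^2_{loc}(\R^d\times[0,\infty);\R^L)$ with $v(\mu x,\mu t)=v(x,t)$ for
all $\mu\in\Lambda$. With the norm of $L^2(B_1\times(0,1))$ it is a Banach
space, and by scaling this norm controls all local $L^2$ norms.

For $v\in X$ the function $f=-nm\nabla\Phi(v)$ is bounded in
$L^1(0,T;L^2(B_R))$ independently of $v$. The linear problem
$\partial_t^2u-\Delta u=f$ with data \eqref{ic} has a unique solution
$u=\mathcal Tv$ in $C([0,\infty);H^1_{loc})\cap C^1([0,\infty);L^2_{loc})$.
By uniqueness $\mathcal Tv\in X$. The local energy estimate bounds
$\mathcal Tv$ in $H^1(B_1\times(0,1))$ independently of $v$, so
$\mathcal T(X)$ is relatively compact in $X$. The same estimate and dominated
convergence show that $\mathcal T$ is continuous. Schauder's theorem yields a
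solution $u_n\in X$ of \eqref{pen}.

\emph{2. The energy inequality.} Let $\chi\ge0$ be Lipschitz, of bounded
support, with $\partial_t\chi+|\nabla\chi|\le0$. We multiply \eqref{pen} by
$\chi\,\partial_tu_n$ and use $\partial_t(\chi m)\le0$. This shows that
\[
t\mapsto\int\chi\big(|\partial u_n|^2+2nm\Phi(u_n)\big)dx
\]
is nonincreasing for $t>0$. As $t\to0^+$ the second term tends to $0$ by
dominated convergence, because $m\le|x|^{-2}$ and $\Phi(u_0)=0$. Letting
$\chi$ approximate the characteristic function of a backward cone, we get
\begin{equation}\label{penen}
\int_{B_R}\big(|\partial u_n|^2+2nm\Phi(u_n)\big)(t)\,dx
\le\int_{B_{R+t}}\big(|u_1|^2+|\nabla u_0|^2\big)dx .
\end{equation}

\emph{3. Passage to the limit.} By \eqref{penen} a subsequence converges to
some $u\in X$, weakly in $H^1_{loc}$ and strongly in
$C([0,T];L^2(B_R))$ for all $R,T$. We have $\Phi(u)=0$, so $u$ takes values
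in $N$. Items 1 and 4 of Definition \ref{def} follow by lower semicontinuity.

Let $\phi\in C_c^\infty(\R^d\times[0,\infty))$. We test \eqref{pen} with
$\phi A_ju_n$ and let $n\to\infty$. This gives
\begin{equation}\label{noether}
\int_Q\Big((\partial_tu\cdot A_ju)\,\partial_t\phi-(\nabla u\cdot A_ju)\cdot\nabla\phi\Big)
+\int_{\R^d}(u_1\cdot A_ju_0)\,\phi(\cdot,0)=0 .
\end{equation}
By density \eqref{noether} holds for $\phi\in H^1$ with compact support in
$Q$. We take $\phi=c_j(u)\cdot\zeta$ and sum over $j$. By \eqref{Pi} and the
antisymmetry of $A_j$, this is \eqref{weak}.

Identity \eqref{noether} also shows that
$\partial_tu\cdot A_ju\rightharpoonup u_1\cdot A_ju_0$ in $L^2(B_R)$ as
$t\to0^+$ outside a null set. By \eqref{Pi},
$\partial_tu=\sum_j(\partial_tu\cdot A_ju)c_j(u)$, and hence
$\partial_tu(t)\rightharpoonup u_1$. Likewise
$\nabla u(t)\rightharpoonup\nabla u_0$. By \eqref{ei} both limits are strong,
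which is item 3. \qed

\appendix
\section{A trilinear estimate}

The following lemma is a local form of the Hardy space argument in
\cite{FMS2}. Points of $\R^3$ are written $z=(\tau,y)$, $D$ is the full
gradient, and $B_r\subset B_{2r}\subset B_{3r}$ are concentric balls.

\begin{lem}\label{lemA}
For $j=1,\dots,l$ let $p_n^j,q_n^j$ be bounded in $L^\infty(B_{3r})$ and
converge weakly in $H^1(B_{3r})$ to $p^j,q^j$. Suppose that
$A_n=\sum_jp_n^jDq_n^j$ is divergence free, and put $A=\sum_jp^jDq^j$. Let
$X_n$ be vector fields which are bounded in $L^2(\R^3)$ and vanish outside
$B_r$, and put $M_n=\sup_\tau\|X_n(\tau,\cdot)\|_{L^2(\R^2)}$. Then, with an
absolute constant $C$,
\[
\limsup_{n\to\infty}\Big|\int(A_n-A)\cdot X_n\Big|
\le C\,\limsup_{n\to\infty}M_n\;\sum_j\limsup_{n\to\infty}
\int_{B_{3r}}\big(|Dp_n^j|^2+|Dq_n^j|^2\big).
\]
\end{lem}

\begin{proof}
Let $\theta\in C_c^\infty(B_{2r};[0,1])$ equal $1$ on $B_r$. Put
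$\tilde q_n^j=\theta(q_n^j-q^j)$ and $c_n=\sum_jp_n^jD\tilde q_n^j$. Then
\[
\theta(A_n-A)-c_n=\sum_j\Big(\theta(p_n^j-p^j)Dq^j-p_n^j(q_n^j-q^j)D\theta\Big)\to0
\quad\text{in }L^2(\R^3).
\]
The functions $\dv(\theta(A_n-A))=D\theta\cdot(A_n-A)$ have support in
$B_{2r}$ and tend weakly to $0$ in $L^2$. Hence they tend strongly to $0$ in
$\dot H^{-1}(\R^3)$. If $\mathbb P$ is the Helmholtz projection, it follows
that $c_n-\mathbb Pc_n\to0$ in $L^2$. Thus
\begin{equation}\label{A1}
\int(A_n-A)\cdot X_n=\int c_n\cdot\mathbb PX_n+o(1)=\int c_n\cdot\curl Y_n+o(1),
\end{equation}
where $Y_n=(-\Delta)^{-1}\curl X_n\in\dot H^1\cap L^6$.

The field $Y_n$ is the convolution of $X_n$ with a kernel that is homogeneous
of degree $-2$ and smooth away from $0$. On every ball $B$ of radius $\rho$
we have $\int_B|X_n|\le CM_n\rho^2$. The part of $X_n$ in $2B$ therefore
contributes at most $C\rho^{-2}\int_{2B}|X_n|\le CM_n$ to the mean of $|Y_n|$
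over $B$. The remaining part contributes at most
\[
C\sum_{i\ge1}\rho\,(2^i\rho)^{-3}M_n(2^i\rho)^2\le CM_n
\]
to the oscillation of $Y_n$ on $B$. Hence $\|Y_n\|_{BMO}\le CM_n$.

By a cut-off and Poincar\'e's inequality there is
$\tilde p_n^j\in H^1(\R^3)$ which differs from $p_n^j$ by a constant on
$B_{2r}$ and satisfies
$\|D\tilde p_n^j\|_{L^2}\le C\|Dp_n^j\|_{L^2(B_{3r})}$. Then
$\curl c_n=\sum_jD\tilde p_n^j\times D\tilde q_n^j$. By \cite{CLMS}, for
$p,q\in H^1(\R^3)$ the product $Dp\times Dq$ belongs to the Hardy space
$\mathcal H^1$, with norm at most $C\|Dp\|_{L^2}\|Dq\|_{L^2}$. We mollify
$Y_n$, integrate by parts, apply the $\mathcal H^1$--$BMO$ duality \cite{FS},
and remove the mollification. This gives
\[
\Big|\int c_n\cdot\curl Y_n\Big|\le CM_n\sum_j\|Dp_n^j\|_{L^2(B_{3r})}\|D\tilde q_n^j\|_{L^2}.
\]
Finally
$\limsup\|D\tilde q_n^j\|_{L^2}\le2\limsup\|Dq_n^j\|_{L^2(B_{3r})}$, and the
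lemma follows from \eqref{A1}.
\end{proof}

\end{document}
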